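# The Plancherel theorem for the Askey–Wilson function transform of type BCₙ

Claude

*Autonomous unpublished manuscript*

## Introduction

Stokman's paper [S1] finds the positive, partly discrete orthogonality measure of the Koornwinder polynomials. This is the Plancherel theorem for the compact half of $q$-harmonic analysis of type $BC_n$. The non-compact half asks for a $q$-analogue of the spherical Plancherel theorem of Harish-Chandra and Opdam [O]: a unitary transform on an unbounded space that diagonalizes the Koornwinder–van Diejen operators by non-polynomial eigenfunctions.

**Best previous results.**

* Koelink and Stokman [KS] proved such a theorem for $n=1$. It is the Askey–Wilson function transform.
* Cherednik [C] constructed the kernel for reduced root systems and computed its action on polynomials times Gaussians.
* Stokman [S2] constructed the $BC_n$ kernel for all $n$, but obtained non-compact inversion and Plancherel formulas only in rank one. He later proved its $c$-function expansion [S3].

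To my knowledge, the Plancherel theorem has remained open for $n\ge2$, apart from cases such as $t=q$ that reduce to rank one.

**What is new.** We prove it for every $n$ and all $q,t\in(0,1)$, on a parameter domain containing that of [KS]. The Plancherel measure is explicit and has components of every dimension $0,\dots,n$. We also prove essential self-adjointness, classify the discrete series with their norms, and prove a theorem of Paley–Wiener type.

The rank-one proof rests on asymptotics of eigenfunctions. We instead find a dense space of compactly supported functions whose transforms are again compactly supported, as in $p$-adic analysis. On this space inversion becomes an algebraic identity.

## 1. Statement

Fix $n\ge1$ and $q,t\in(0,1)$. Put $(z)_\infty=\prod_{k\ge0}(1-zq^k)$ and $\theta(z)=(z)_\infty(q/z)_\infty$. Signs $\pm$ in a factor mean the product over all choices.

Let $W=S_n\ltimes\{\pm1\}^n$. Let $\mathcal O$ be the space of $W$-invariant holomorphic functions on $(\mathbb C^*)^n$, and $A\subset\mathcal O$ the Laurent polynomials in it, with monomial basis $m_\lambda$. These are symmetric functions of $z_i=x_i+x_i^{-1}$. "Degree" means total degree in $z$, and all measures live on the real locus $z\in\mathbb R^n/S_n$. Define
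$$\psi_u=\prod_i(ux_i^{\pm1})_\infty,\qquad \pi_u=\prod_i(1-ux_i^{\pm1}),\qquad \Theta_u=\psi_u\psi_{q/u}.$$
Then
$$\psi_u=\pi_u\psi_{qu},\qquad \psi_{1/u}=u^{-2n}\pi_u\psi_{q/u},\qquad \Theta_{qu}=u^{-2n}\Theta_u.\tag{1}$$

### The compact theory

Let $V$ be the set of quadruples $(a,b,c,d)$ that are closed under conjugation as multisets and have no pair product in $[1,\infty)$. Zero entries are allowed. Put
$$\Delta=\frac{\prod_i(x_i^{\pm2})_\infty}{\psi_a\psi_b\psi_c\psi_d}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1})_\infty}{(tx_i^{\pm1}x_j^{\pm1})_\infty}.$$
A *$v$-string* is a possibly empty sequence $(vq^{k_1},vtq^{k_2},\dots,vt^{l-1}q^{k_l})$, with integers $0\le k_1\le\dots\le k_l$, whose entries all have modulus $>1$. Stokman's measure is
$$\nu=\nu_{a,b,c,d}=\sum_\omega\frac{2^rn!}{(n-r)!}\operatorname{Res}_\omega\Big(\frac{\Delta}{x_1\cdots x_r}\Big)\,d\mathrm{Haar}(x_{r+1},\dots,x_n).\tag{2}$$
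Here $\omega$ runs over concatenations of one string for each parameter, of total length $r\le n$. The corresponding piece is $\{\omega\}\times\mathbb T^{n-r}$. In [S1, §§3, 5] the iterated residue is evaluated as a closed product, which also defines it at non-generic parameters.

**Theorem A** ([S1, §§2, 5], building on Koornwinder, Gustafson, van Diejen and Sahi). *Let $(a,b,c,d)\in V$.*

1. *The measure $\nu$ is finite, with density positive almost everywhere on each piece. A parameter $v$ with $|v|<1$ enters the densities only through the factor $1/\psi_v$.*
2. *The monic Koornwinder polynomials $P_\lambda$ have real coefficients and are orthogonal for $\nu$. The norm $N_\lambda=\int P_\lambda^2\,d\nu$ depends on the four parameters only through $abcd$ and the multiset of the six pair products.*
3. *Up to a factor depending only on $n,q,t$, the mass of $\nu$ is*
$$\prod_{i=0}^{n-1}\frac{(abcd\,t^{n-1+i})_\infty}{\prod_{v\in\{ab,ac,ad,bc,bd,cd\}}(vt^i)_\infty}.$$
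*This formula also gives $\int_{\mathbb T^n}\Delta$ for arbitrary complex parameters of modulus $<1$.*
4. *Let $\tau_j$ be the shift $x_j\mapsto qx_j$, and put*
$$D=\sum_j\big(\phi_j(x)(\tau_j-1)+\phi_j(x^{-1})(\tau_j^{-1}-1)\big),$$
$$\phi_j=\frac{\prod_{v\in\{a,b,c,d\}}(1-vx_j)}{(1-x_j^2)(1-qx_j^2)}\prod_{l\ne j}\frac{1-tx_jx_l^{\pm1}}{1-x_jx_l^{\pm1}}.$$
*Then $D$ is triangular on the $m_\lambda$ in dominance order, and $DP_\lambda=E_\lambda P_\lambda$ with*
$$E_\lambda=\sum_j\big(q^{-1}abcd\,t^{2n-j-1}(q^{\lambda_j}-1)+t^{j-1}(q^{-\lambda_j}-1)\big).$$

For nonzero parameters choose $\rho$ with $\rho^2=abcd/q$. The commuting Koornwinder–van Diejen difference operators $D_p$, $p\in A$, have eigenvalue $p(\xi_\lambda)$ on $P_\lambda$, where $\xi_\lambda=(\rho t^{n-i}q^{\lambda_i})_{i=1}^n$. They include $D$. Their construction is recalled in §3.

### The non-compact transform

From now on, assume that $(a,b,c,d)\in V$, that none of the four lies in $(-\infty,0]$, and that $e<0$. Then $s=\sqrt{abcd}\in(0,1)$. Put $\sigma=st^{n-1}$ and define dual parameters
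$$(a',b',c',d',e')=\Big(\frac sc,\frac sd,\frac sa,\frac sb,\frac q{\sigma e}\Big).$$
This involution preserves the assumptions, the numbers $s,ab,cd$, and the multiset of pair products. Primes denote objects with dual parameters. In particular $N'_\lambda=N_\lambda$.

**Operators and kernel.** For $p\in A$ put
$$L_p=\psi_d\circ D_p^{(a,b,c,q/d)}\circ\psi_d^{-1}\qquad(\text{with }\rho=s/d).$$
Define
$$K(x,y)=\sum_\lambda g_\lambda\frac{P_\lambda(x)P'_\lambda(y)}{N_\lambda},\qquad g_\lambda=\prod_i(-st^{n-i})^{\lambda_i}q^{\lambda_i(\lambda_i-1)/2}.$$
Up to elementary factors, this is the basic hypergeometric function of [S2, S3]. Proposition 7 shows that $K(\cdot,y)$ is, up to a scalar, the only $H\in\mathcal O$ with $L_pH=p(y)H$ for all $p$.

**The measure.** The measure $\mu$ is given by (2) with two changes:

* $\Delta$ is replaced by $\Delta/\Theta_e$;
* $\omega$ also contains an $e$-string, whose exponents $k_1\le\dots\le k_l$ range over all of $\mathbb Z$.

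The following formulation makes this precise for all parameters. At most one of $a,b,c,d$ has modulus $\ge1$, and such a parameter is positive. Call it $\alpha$, and put $\alpha=0$ if there is none. Let $\psi_*$ be the product of the $\psi_v$ over those $v$ among $a,b,c,d$ with $|v|<1$. Define
$$\eta_u=\frac{\nu_{\alpha,u,0,0}}{\psi_*}\quad(u\le0),\qquad \mu_u=\frac{\kappa_u\eta_u}{\psi_{q/u}}\quad(u\in eq^{\mathbb Z},\ u\le-1).$$
Here $\kappa_u=\Theta_u/\Theta_e$, which is a positive constant for $u\in eq^{\mathbb Z}$ by (1). Lemma 2 shows that the $\mu_u$ are positive and stabilize on bounded sets as $u\to-\infty$. Their limit is $\mu$.

Finally put
$$\mathcal S=\bigcup_{u\in eq^{\mathbb Z}}\psi_{q/u}A,\qquad Ff(y)=\int K(x,y)f(x)\,d\mu(x),$$
$$C=\prod_{i=0}^{n-1}\frac1{\theta(aet^i)\theta(bet^i)\theta(cet^i)\theta(det^i)}>0.$$

**Main Theorem.**

1. **Inversion.** *$F$ maps $\mathcal S$ bijectively onto $\mathcal S'$. On $\mathcal S$ we have $F'F=C$, $FL_p=pF$ and $Fp=L'_pF$ for all $p\in A$.*
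2. **Plancherel.** *The operator $C^{-1/2}F$, defined on compactly supported functions in $L^2(\mu)$, extends to a unitary map of $L^2(\mu)$ onto $L^2(\mu')$. Its inverse is $C^{-1/2}F'$.*
3. **Spectral theorem.** *For $p$ with real coefficients, $L_p$ is essentially self-adjoint on $\mathcal S$. The closures commute strongly and have simple joint spectrum, with spectral measure $\mu'$.*
4. **Discrete series.** *For $y\in(\mathbb C^*)^n$, we have $K(\cdot,y)\in L^2(\mu)$ if and only if the orbit of $y$ is an atom of $\mu'$. These functions are orthogonal, and $\|K(\cdot,y)\|^2=C/\mu'(\{y\})$.*
5. **Paley–Wiener.** *A function $f\in L^2(\mu)$ belongs to $\mathcal S$ if and only if both $f$ and $Ff$ have compact essential support.*

For $n=1$ and positive parameters, part 2 is the theorem of [KS], whose $d$ is our $q/d$.

## 2. The measure

Put $z_+=\alpha+\alpha^{-1}$ if $\alpha\ge1$, and $z_+=2$ otherwise. In the $z$-variables,
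$$\psi_v=\prod_{i}\prod_{k\ge0}(1-vq^kz_i+v^2q^{2k}).$$
Hence $\psi_*>0$ on $(-\infty,z_+]^n$. Indeed, each real parameter $v<1$ satisfies $v+v^{-1}>z_+$, and each conjugate pair contributes a nonzero squared modulus.

So $\eta_u$ is a finite positive measure. For $u\le-1$ it is supported in $[u+u^{-1},z_+]^n$, where $\psi_{q/u}>0$. By Theorem A(1),
$$\eta_u=\nu/\psi_u\qquad(-1<u\le0).\tag{3}$$

**Lemma 1.** *For $H\in\mathcal O$, the function $u\mapsto\int H\,d\eta_u$ is real analytic on $(-\infty,0)$.*

*Proof.* The mass of $\nu_{\alpha,u,0,0}$ is analytic in $u<0$ by Theorem A(3). Let $\Lambda_u$ be integration against the corresponding probability measure.

We first show that $\Lambda_u(m_\lambda)$ is a polynomial in $u$ of degree at most $|\lambda|$. For the parameters $(\alpha,u,0,0)$ we have $D=D^0+uD^1$. Under $x\mapsto rx$ with $r\to\infty$, the coefficients of $D^1$ are $O(1/r)$, so $D^1$ lowers degree. For $\lambda\neq0$, the eigenvalue $E_\lambda$ is positive and independent of $u$. The claim follows from $\Lambda_u(Dm_\lambda)=0$ by induction in dominance order.

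Let $u$ range over a compact interval $I\subset(-\infty,0)$. The supports lie in a fixed cube on which $h=H/\psi_*$ is real analytic. Truncating its Chebyshev expansion gives symmetric polynomials $h_N$ of degree $\le N$ with $\sup|h-h_N|=O(\varepsilon^N)$ for some $\varepsilon<1$. By positivity,
$$\sup_{u\in I}|\Lambda_u(h)-\Lambda_u(h_N)|=O(\varepsilon^N).$$
Thus $\Lambda_u(h)$ is approximated on $I$ at a geometric rate by polynomials in $u$ of degree $\le N$. By Bernstein's theorem it is analytic. ∎

**Lemma 2.** *The limit $\mu$ exists, and $\mu_u$ is its restriction to $U_u=\{z: z_i>u/q+q/u\text{ for all }i\}$. Moreover,*
$$\psi_{q/u}\,\mu=\kappa_u\eta_u\qquad\text{for all }u\in eq^{\mathbb Z}.\tag{4}$$
*For $u\le-1$, the closure of $\psi_{q/u}A$ in $L^2(\mu)$ is $L^2(U_u,\mu)$. In particular, $\mathcal S$ is dense and its elements have compact essential support.*

*Proof.* By (3), $\eta_{qu}=\pi_u\eta_u$ for $-1<u<0$. Lemma 1 extends the equality of moments to all $u<0$. The measures have compact support, so they are equal. With (1) this gives
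$$\kappa_{qu}\eta_{qu}=(\psi_{1/u}/\psi_{q/u})\,\kappa_u\eta_u,\tag{5}$$
where the ratio is the polynomial $u^{-2n}\pi_u$.

On the support of $\mu_u$, this polynomial vanishes exactly where some $z_i=u+u^{-1}$. So, when $qu\le -1$, the measure $\mu_{qu}$ is the restriction of $\mu_u$ to $U_{qu}$. This proves the first assertion. Iterating (5) gives $\psi_{q/u}\mu_{uq^{-k}}=\kappa_u\eta_u$ for large $k$, and hence (4).

By (4), $\psi_{q/u}$ vanishes $\mu$-almost everywhere outside $U_u$. On the compact support of $\mu_u$ it is continuous and strictly positive. The Weierstrass theorem now gives the closure. ∎

## 3. An intertwiner

This section adapts the Gaussian symmetry of the double affine Hecke algebra, due to Cherednik and, for $BC_n$, to Stokman [S2]. We prove what we need in the present normalization.

Let $w_0$ send $x_1\mapsto q/x_1$, let $w_i$ exchange $x_i,x_{i+1}$ for $0<i<n$, and let $w_n$ invert $x_n$. Noumi's operators on meromorphic functions are $T_j=k_j+\chi_j(w_j-1)$, where
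$$k_0=-cd/q,\qquad k_i=t^{1/2},\qquad k_n=-ab,$$
$$\chi_0=\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2},\quad \chi_i=t^{-1/2}\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}},\quad \chi_n=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2}.$$
Put $R_i=T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_i$ and $R=R_1$. We use the following standard facts [N, Sa].

* The $T_j$ preserve Laurent polynomials and satisfy the affine braid relations of type $C_n$. Also $(T_j-k_j)(T_j+1)=0$ for $j=0,n$, and $(T_i-t^{1/2})(T_i+t^{-1/2})=0$ for $0<i<n$.
* The element $\Omega=R_n\cdots R_1$ commutes with $T_1,\dots,T_n$.
* The operators $Y_1=\rho^{-1}RT_0$ and $Y_{i+1}=T_i^{-1}Y_iT_i^{-1}$ commute. For $j\ge1$ with $j\ne i-1,i$, the operator $T_j$ commutes with $Y_i$.
* For $p\in A$, the operator $p(Y)$ commutes with all $T_j$ and acts on $W$-invariant functions as $D_p$.

Let $X_i$ be multiplication by $x_i$. Directly from the definition, for Laurent polynomials $f$,
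$$T_jf(X)-(w_jf)(X)T_j=\big((k_j-\chi_j)(f-w_jf)\big)(X).\tag{6}$$
For any commuting invertible operators $X_i$, it suffices to check (6) on $f=x_1,\dots,x_n$. Given the quadratic relations, (6) is therefore equivalent to
$$\begin{gathered}T_jX_i=X_iT_j\ \text{ if }w_jx_i=x_i,\qquad X_{i+1}=T_iX_iT_i,\\ (T_nX_n+a)(T_nX_n+b)=0,\qquad (qX_1^{-1}T_0+c)(qX_1^{-1}T_0+d)=0.\end{gathered}\tag{7}$$

A superscript $\circ$ refers to the parameters $(a,b,c,q/d)$ with $\rho=s/d$. Define three commuting families
$$Z_i=\psi_d(Y_i^\circ)^{-1}\psi_d^{-1},\qquad \hat Z_i=\Omega^{-1}Z_i\Omega,\qquad Z_i^\dagger=\Theta_u^{-1}Z_i\Theta_u.$$
Each satisfies the recursion $Z_{i+1}=T_iZ_iT_i$. On invariant functions, $L_p=p(Z)=p(\hat Z)$. We put $L_p^\dagger=p(Z^\dagger)=\Theta_u^{-1}L_p\Theta_u$.

**Lemma 3.** *With $\gamma=qs/(cd)$,*
$$Z_1=\gamma X_1^{-1}T_0R^{-1},\qquad \hat Z_1=\gamma R^{-1}X_1^{-1}T_0,\qquad Z_1^\dagger=\gamma T_0X_1^{-1}R^{-1}.$$

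*Proof.* We have
$$\frac{w_0\psi_v}{\psi_v}=\frac{1-vx_1/q}{1-v/x_1},\qquad \frac{w_0\Theta_u}{\Theta_u}=\frac{x_1^2}q.\tag{8}$$
We claim that $\psi_dT_0^\circ\psi_d^{-1}=(c/q)T_0^{-1}X_1$. Both sides have the form $f+gw_0$ with $g=-q\chi_0/(dx_1)$. Both send $\psi_d$ to $-(c/d)\psi_d$, because (8) gives $T_0\psi_d=-(dx_1/q)\psi_d$. This proves the claim and the first formula.

The second formula holds because $R_2,\dots,R_n$ commute with $Z_1$. The third holds because (8) gives $\Theta_u^{-1}X_1^{-1}T_0\Theta_u=T_0X_1^{-1}$. ∎

Thus $L_p^\dagger$ is independent of $u$, and $L_p$ and $L_p^\dagger$ preserve $A$. They also act continuously on $\mathcal O$, since each $T_j^{\pm1}$ preserves holomorphic functions and has closed graph.

**Lemma 4.** *For $p,g\in A$ there are $N\ge0$ and $G_v\in A[v]$ with $L_p(g\psi_v)=G_v\psi_{q^Nv}$. In particular $L_p\mathcal S\subset\mathcal S$.*

*Proof.* The operators $X_i$ and $T_1,\dots,T_n$ commute with $\psi_v$. By (8), $\psi_v/(1-v/x_1)$ is $w_0$-invariant. Hence
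$$T_0(\psi_vf)=\psi_{qv}\,\frac{\pi_v}{1-v/x_1}\,T_0\big((1-v/x_1)f\big).$$
The displayed fraction is a polynomial in $v$ and the $x_i^{\pm1}$. Now apply Lemma 3 and the quadratic relations. ∎

**Proposition 5.** *The map $Jf=f(\hat Z')1$ on Laurent polynomials satisfies $JT_j=T_j'J$ for $0\le j\le n$. It preserves $A$, and on $A$,*
$$Jp=L'_pJ,\qquad JL_p^\dagger=pJ.\tag{9}$$

*Proof.* We check that $(T_j,\hat Z_i)$ satisfy (7) with the constants $a',b',c',d'$. The relations in the first line of (7) with $j\ge1$ follow from those for $Y^\circ$. For $n\ge2$,
$$\hat Z_2=\gamma R_2^{-1}X_2^{-1}\,T_1T_0T_1.$$
The operator $T_0$ commutes with $R_2$, $X_2$ and $T_1T_0T_1$. Hence it commutes with all $\hat Z_i$ for $i\ge2$.

Put $Q=T_{n-1}\cdots T_1$. The operator $T_n\hat Z_n$ is conjugate to $Z_nT_n=Q(Z_1R)Q^{-1}$, and $Z_1R=(s/cd)\,qX_1^{-1}T_0$. So it satisfies the quadratic equation with roots $-s/c=-a'$ and $-s/d=-b'$.

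Similarly, $q\hat Z_1^{-1}T_0$ is conjugate to $(cd/s)X_1R$, and
$$X_1R=Q^{-1}(X_nT_n)Q.\tag{10}$$
So it satisfies the quadratic equation with roots $-bcd/s=-c'$ and $-acd/s=-d'$.

Exchange primed and unprimed parameters, noting that $k'_j=k_j$ and $\gamma'=\gamma$. We find that $(T'_j,\hat Z'_i)$ satisfy (6) with the unprimed $\chi_j$. Applying this identity to $1$ gives $T'_jJ=JT_j$. Since $A$ consists of the Laurent polynomials with $T_jf=k_jf$ for $j\ge1$, the map $J$ preserves $A$.

By definition $JX_i=\hat Z'_iJ$, which gives the first relation in (9). Lemma 3 gives
$$JZ_1^\dagger=\gamma T_0'(\hat Z_1')^{-1}R'^{-1}J=X_1J.$$
The recursion then gives $JZ_i^\dagger=X_iJ$ for all $i$, and hence the second relation. ∎

The next identity is a relative of the Nassrallah–Rahman integral and of Rains's kernel identities [R]. Its continuation to large negative $u$ is the key to the theorem.

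**Proposition 6.** *There is $\beta(u)\in1+u\mathbb C[[u]]$ with*
$$J(1/\psi_u)=\beta(u)\,\psi_{\sigma u}\quad\text{in }A[[u]].\tag{11}$$
*Moreover, $JP_\lambda=g_\lambda P'_\lambda$.*

*Proof.* Put $f=1/\psi_u$ and $h=Jf$. By (8),
$$(1-ux_1/q)(T_0-k_0)f=(u/q)(x_1-c-d+cd/x_1)f.$$
Since $T_0-k_0=k_0T_0^{-1}-1$, this says
$$(T_0-k_0)f=(u/q)\big(k_0X_1T_0^{-1}-c-d+cdX_1^{-1}\big)f.$$
Apply $J$. Writing $M=X_1R'$, this replaces $X_1$ by $\gamma M^{-1}T'_0$, so
$$(T'_0-k_0)h=(u/q)\big(-sM^{-1}-c-d-(cd/s)k_0T_0'^{-1}M\big)h.$$
By (10) for the dual parameters, $(M+s/c)(M+s/d)=0$. Equivalently, $-sM^{-1}-c-d=(cd/s)M$. Also $Mh=-abt^{n-1}x_1h$, because $h$ is $W$-invariant. The equation becomes
$$(T'_0-k_0)\big((1-\sigma ux_1/q)h\big)=0.$$
So $(1-\sigma ux_1/q)h$ is $w_0$-invariant. By (8), so is $(1-\sigma ux_1/q)\psi_{\sigma u}$. The coefficients of $h/\psi_{\sigma u}$ are therefore Laurent polynomials invariant under $w_0$ and $W$, hence under all $q$-shifts. They are constants, which proves (11).

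Next, $J$ intertwines $D_p$ and $D'_p$, with $\rho=sq^{-1/2}$. The orbits $W\xi_\lambda$ are distinct: the coordinates of $\xi_\lambda$ increase with $i$, all are less than $q^{-1/2}$, and those that are at least $q^{1/2}$ have $\lambda_i=0$. Hence $JP_\lambda$ is a multiple of $P'_\lambda$.

The top homogeneous part in $x$ of both $P_\lambda$ and $P'_\lambda$ is the Macdonald polynomial $\mathrm{Mac}_\lambda(x;q,t)$ [vD]. The Kaneko–Macdonald binomial theorem [Ka] gives
$$\prod_i\frac1{(x_i)_\infty}=\sum_\lambda\frac{t^{\sum(i-1)\lambda_i}}{j_\lambda}\mathrm{Mac}_\lambda,\qquad \prod_i(x_i)_\infty=\sum_\lambda\frac{(-1)^{|\lambda|}q^{\sum\lambda_i(\lambda_i-1)/2}}{j_\lambda}\mathrm{Mac}_\lambda,$$
where $j_\lambda=\prod_{\square\in\lambda}(1-q^{\mathrm{arm}+1}t^{\mathrm{leg}})$. Compare the terms of degree $k$ in the coefficient of $u^k$ in (11). This shows that the multiple is $g_\lambda$. ∎

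## 4. The kernel

**Proposition 7.**

(a) *The series for $K$ converges locally uniformly on $(\mathbb C^*)^{2n}$. For $y$ in a compact set there is $B$ such that $|K(x,y)|\le B(-Br)_\infty^n$ whenever all $|x_i|\in[r^{-1},r]$.*

(b) *$L_{p,x}K=p(y)K$ and $L'_{p,y}K=p(x)K$.*

(c) *$\int(L_pH)f\,d\nu=\int H\,L_p^\dagger f\,d\nu$ for $H\in\mathcal O$ and $f\in A$.*

(d) *If $H\in\mathcal O$ and $L_pH=p(y)H$ for all $p$, then $H=(\int H\,d\nu)\,K(\cdot,y)$.*

*Proof.* (a) The measure $\nu$ dominates a multiple of Lebesgue measure on some box in the $z$-variables. Expand $P_\lambda$ in products of Legendre polynomials for that box. This gives
$$|P_\lambda(x)|\le B_0^{|\lambda|+1}r^{|\lambda|}N_\lambda^{1/2}$$
for a constant $B_0$. The same holds for $P'_\lambda$. So the series is dominated by
$$B\Big(\sum_{k\ge0}q^{k(k-1)/2}(Br)^k\Big)^n\le B(-Br)_\infty^n,$$
using Euler's identity.

It follows that for $f,h\in A$,
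$$Jf(y)=\int K(x,y)f(x)\,d\nu(x),\qquad \int(J'h)f\,d\nu=\int h\,Jf\,d\nu'.\tag{12}$$
Note also that an element of $\mathcal O$ orthogonal to $A$ vanishes on $\mathbb T^n$, and hence identically.

(b) By (9) and (12), the function $p(x)K-L'_{p,y}K$ of $x$ is orthogonal to $A$, so it vanishes. The other equation is the dual one.

(c) For $H=J'h$ with $h\in A$, (9) and (12) show that both sides equal $\int ph\,Jf\,d\nu'$. Now $J'A=A$ is dense in $\mathcal O$, and $L_p$ is continuous.

(d) Let $f\in A$ and $p=Jf$. By (9) and the injectivity of $J$ on $A$, we have $f=L_p^\dagger1$. Part (c) gives $\int Hf\,d\nu=Jf(y)\int H\,d\nu$. Compare with (12). ∎

**Proposition 8.** *For all $u<0$,*
$$\int K(x,y)\,d\eta_u(x)=\beta(u)\psi_{\sigma u}(y),\qquad \beta(u)=\prod_{i=0}^{n-1}\ \prod_{v\in\{a,b,c,d\}}\frac1{(uvt^i)_\infty}.\tag{13}$$

*Proof.* For small $|u|$, the Taylor series of $1/\psi_u$ converges uniformly on the support of $\nu$. So (3), (11) and (12) give the first equality for small $u<0$, with $\beta$ a convergent series.

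The kernel and the measure do not depend on the order of $a,b,c,d$. To compute $\beta$, order them so that $|d|<1$, and so that $d$ is real if any of the four is real. This is possible because the number of real parameters is even.

Put $y_0=(st^{n-i}/d)_{i=1}^n$. Since $Y^\circ_i1=(y_0)_i$, we have $L_p\psi_d=p(y_0)\psi_d$. Proposition 7(d) gives $K(\cdot,y_0)=\psi_d/\int\psi_d\,d\nu$. Apply Theorem A(1) and A(3) to $(a,b,c,u)$ and $(a,b,c,0)$, using the torus formula if all of $a,b,c,d$ are non-real. We obtain
$$\beta(u)\psi_{\sigma u}(y_0)=\frac{\int\psi_d\psi_u^{-1}\,d\nu}{\int\psi_d\,d\nu}=\prod_{i=0}^{n-1}\frac{(abcu\,t^{n-1+i})_\infty}{(aut^i)_\infty(but^i)_\infty(cut^i)_\infty}.$$
Since $\psi_{\sigma u}(y_0)=\prod_{i=0}^{n-1}(abcu\,t^{n-1+i})_\infty(dut^i)_\infty$, the formula for $\beta$ follows.

This function has no poles on the negative axis. Lemma 1 therefore extends (13) to all $u<0$. ∎

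**Proposition 9.** *For $H\in\mathcal O$, $f\in\mathcal S$ and $p\in A$,*
$$\int(L_pH)f\,d\mu=\int H\,L_pf\,d\mu.$$

*Proof.* Fix $g\in A$ and treat $u$ as a variable. By Lemma 4,
$$L_p(g\psi_{q/u})=G_{q/u}\,\psi_{q/\tilde u},\qquad \tilde u=q^{-N}u.$$
Divide by $\Theta_u$ to obtain
$$L_p^\dagger(g/\psi_u)=\tilde G_u/\psi_{\tilde u},\qquad \tilde G_u=(\Theta_{\tilde u}/\Theta_u)\,G_{q/u}\in A[u^{\pm1}].$$
For generic $x$, the left side is holomorphic at $u=0$. Its Taylor coefficients are obtained by applying $L_p^\dagger$ to those of $g/\psi_u$. Hence $\tilde G_u\in A[u]$, and the identity holds in $A[[u]]$.

Apply Proposition 7(c) coefficientwise. For small $|u|$, the series for $g/\psi_u$ and $\tilde G_u/\psi_{\tilde u}$ converge uniformly on the support of $\nu$. By (3), for small $u<0$,
$$\int(L_pH)\,g\,d\eta_u=\int H\tilde G_u\,d\eta_{\tilde u}.$$
Lemma 1 extends this to all $u<0$.

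Now take $u\in eq^{\mathbb Z}$ and multiply by $\kappa_u$. Since $\kappa_u\tilde G_u=\kappa_{\tilde u}G_{q/u}$, equation (4) gives the assertion for $f=g\psi_{q/u}$. ∎

## 5. Proof of the Main Theorem

**Part 1.** For $f\in\mathcal S$, the measure $f\mu$ is finite and compactly supported, so $Ff\in\mathcal O$. Propositions 7(b) and 9 give
$$F(pf)=L'_pFf,\qquad F(L_pf)=pFf.$$
By (4) and (13), for $u\in eq^{\mathbb Z}$,
$$F(p\,\psi_{q/u})=\kappa_u\,\beta(u)\,L'_p\psi_{\sigma u}.\tag{14}$$
Since $\sigma e=q/e'$, we have $\psi_{\sigma u}\in\mathcal S'$. Lemma 4 then gives $F\mathcal S\subset\mathcal S'$.

The same statements hold for $F'$. Hence $F'F(pf)=F'L'_pFf=pF'Ff$, so $F'F$ is $A$-linear. By (14),
$$F\psi_{q/e}=\beta(e)\psi_{q/e'},\qquad F'\psi_{q/e'}=\beta'(e')\psi_{q/e}.$$
For each parameter $v$ we have $e'(s/v)t^{n-1-i}=q/(evt^i)$. The factors of $\beta(e)$ and $\beta'(e')$ therefore pair into theta functions, and $\beta(e)\beta'(e')=C=C'$.

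So $F'F=C$ on $\psi_{q/e}A$. For any $f\in\mathcal S$ there is a nonzero $p\in A$ with $pf\in\psi_{q/e}A$. Then $p\,(F'Ff-Cf)=0$ in $\mathcal O$, so $F'Ff=Cf$. Dually, $FF'=C$.

**Part 2.** The kernel is real on the real locus, and $K'(y,x)=K(x,y)$. For $f\in\mathcal S$ and $h\in\mathcal S'$, both supports are compact, so Fubini's theorem gives
$$\langle Ff,h\rangle_{\mu'}=\langle f,F'h\rangle_\mu.$$
Taking $h=Ff$ gives $\|Ff\|^2=C\|f\|^2$. Both $\mathcal S$ and $F\mathcal S=\mathcal S'$ are dense by Lemma 2. So $C^{-1/2}F$ extends to a unitary operator with inverse $C^{-1/2}F'$.

A compactly supported $f\in L^2(\mu)$ lies in some $L^2(U_u,\mu)$, so it is a limit of elements of $\psi_{q/u}A$. Their transforms converge pointwise to the integral defining $Ff$. The extension therefore agrees with that integral.

**Part 3.** The unitary operator carries $L_p|_{\mathcal S}$ to multiplication by $p$ on $\mathcal S'$. Multiplication by $p$ is bounded on each $L^2(U_u,\mu')$. By Lemma 2, its closure is therefore defined on all compactly supported functions in $L^2(\mu')$. These form a core for the maximal multiplication operator, which is self-adjoint.

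These multiplication operators commute strongly. Their joint spectrum is simple because $A$ separates the points of $\mathbb R^n/S_n$.

**Part 4.** If $y$ is an atom, then $F'1_{\{y\}}=\mu'(\{y\})K(\cdot,y)$. Part 2 gives square integrability, orthogonality and the norm.

Conversely, suppose $K(\cdot,y)\in L^2(\mu)$. Then
$$h\mapsto h(y)=\int K(x,y)\,F^{-1}h(x)\,d\mu(x)$$
is an $L^2$-bounded functional on $\mathcal S'$. It is nonzero, because $\psi_v(y)\to1$ as $v\to0$. Write it as $\int hk\,d\mu'$ with $0\ne k\in L^2(\mu')$.

For all $p\in A$ and $h\in\mathcal S'$ we have $\int h\,(p-p(y))\,k\,d\mu'=0$. Lemma 2 gives $(p-p(y))k=0$ almost everywhere. Thus $k$ is concentrated on the orbit of $y$, which must be an atom.

**Part 5.** Elements of $\mathcal S$ have both support properties by Lemma 2 and part 1.

Conversely, suppose $f$ and $Ff$ have compact essential support. Then $f$ is represented by $C^{-1}F'(Ff)\in\mathcal O$. By Proposition 7(a), $|f|\le B(-Br)_\infty^n$ on each torus $|x_1|=\dots=|x_n|=r\ge1$, for some $B$.

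For $k\ll0$, this function vanishes almost everywhere on the piece $\{eq^k\}\times\mathbb T^{n-1}$. Hence it vanishes on the whole hypersurface $x_1=eq^k$ and on its $W$-images. For sufficiently small $v\in e^{-1}q^{\mathbb Z}$, the divisor of $\psi_v$ consists of such hypersurfaces, each with multiplicity one. So $f/\psi_v\in\mathcal O$.

On the tori of radius $r=|v|^{-1}q^{-m-1/2}$, $m\ge0$, we have $|\psi_v|\ge B_1(-|v|r)_\infty^n$ with $B_1>0$ independent of $m$. This follows from
$$\prod_{j\in\mathbb Z}\frac{|1-q^{j+1/2}|}{1+q^{j+1/2}}>0.$$
Choose $N\ge0$ with $Bq^N\le|v|$. Then $(-Br)_\infty/(-|v|r)_\infty=O(r^N)$, so $f/\psi_v=O(r^{nN})$ on these tori. By Cauchy's estimates, its Laurent coefficient at $x^\lambda$ vanishes for every partition with $|\lambda|>nN$. By $W$-invariance, $f/\psi_v\in A$. Hence $f\in\mathcal S$. ∎
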